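\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}

\newcommand{\supp}{\operatorname{supp}}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\F}{\mathbb F}
\newcommand{\one}{\mathbf 1}
\newcommand{\Pab}{\mathcal P_{\alpha,\beta}}

\begin{document}

\title[Lorentz--Sobolev convolution bounds]{Sharp Lorentz--Sobolev convolution bounds for measures}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\Pab$ be the class of compactly supported $\alpha$-Frostman probability measures on $\R^d$ with $|\widehat\mu(\xi)|\lesssim|\xi|^{-\beta/2}$. Lee and Lee found the pairs $(p,q)$ for which convolution with every $\mu\in\Pab$ maps $L^p$ to $L^q$. We solve the same problem for the estimates
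\[
\|J^\sigma(\mu*f)\|_{L^{q,s}}\lesssim\|f\|_{L^{p,r}},
\]
where $J^\sigma$ is the Bessel derivative of order $\sigma\in\R$. The answer includes all endpoints, in both the geometric and the nongeometric regime. In particular, the $L^p\to L^{p'}$ bound at the vertex of the Lee--Lee region improves to $L^p\to L^{p',p}$ for every measure in the class. A single measure shows that all our conditions are necessary, and its support has finite Hausdorff measure in the least possible dimension.
\end{abstract}

\maketitle

\section{Introduction}

Convolution with a finite measure on $\R^d$ preserves every $L^p$ space, and for curved or random measures it often does better. The model case is surface measure on the sphere, which maps $L^{(d+1)/d}$ to $L^{d+1}$ by the work of Strichartz \cite{Str} and Littman \cite{Lit}. This bound depends only on the dimension of the measure and on the decay of its Fourier transform.

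\subsubsection*{Convolution with general measures}
Let $\Pab$ denote the set of compactly supported Borel probability measures $\mu$ on $\R^d$ such that
\begin{alignat}{2}
\mu(B(x,R))&\lesssim R^\alpha,&\qquad& x\in\R^d,\ R>0,\label{frostman}\\
|\widehat\mu(\xi)|&\lesssim|\xi|^{-\beta/2},&&\xi\in\R^d.\label{decay}
\end{alignat}
As in \cite{LL}, we assume throughout that
\[
0<\alpha,\beta<d,\qquad \beta\le2\alpha,
\]
and we call the case $\beta\le\alpha$ \emph{geometric} and the case $\alpha<\beta$ \emph{nongeometric}. The support of a measure in $\Pab$ has Hausdorff dimension at least
\[
\gamma:=\max\{\alpha,\beta\}.
\]

\begin{defn}
Put
\[
\sigma_1(p,q)=\beta+\frac{d-\gamma}{q}-\frac{d-\gamma+\beta}{p},\qquad
\sigma_2(p,q)=\alpha+\frac{d-2\alpha+\beta}{q}-\frac dp.
\]
For $1\le p\le q\le p'$, the \emph{critical index} is
\[
\sigma_*(p,q)=\begin{cases}\sigma_2(p,q)&\text{if $\alpha<\beta$ and $q\ge2$},\\ \sigma_1(p,q)&\text{otherwise.}\end{cases}
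\]
For the remaining pairs $1\le p\le q\le\infty$, set $\sigma_*(p,q)=\sigma_*(q',p')$.
\end{defn}

The critical index is a continuous, piecewise affine function of $(1/p,1/q)$. Its graph has a crease along $q=p'$ if $\beta<2\alpha$, and creases along $p=2$ and $q=2$ if $\alpha<\beta$. In this notation the main result of Lee and Lee reads as follows.

\begin{thm}[\cite{LL}]\label{thm:LL}
Convolution with every $\mu\in\Pab$ maps $L^p$ to $L^q$ if and only if $(1/p,1/q)$ belongs to
\[
\mathfrak U_{\alpha,\beta}=\{(1/p,1/q):1\le p\le q\le\infty,\ \sigma_*(p,q)\ge0\}.
\]
Some $\mu\in\Pab$ with $\dim_{\mathcal H}\supp\mu=\gamma$ satisfies no other $L^p\to L^q$ bound.
\end{thm}

The set $\mathfrak U_{\alpha,\beta}$ is the convex hull of $(0,0)$, $(1,1)$ and the points
\[
\mathsf C=\Big(\tfrac{d-\alpha+\beta}{2d-2\alpha+\beta},\tfrac{d-\alpha}{2d-2\alpha+\beta}\Big),\qquad
\mathsf D=\Big(\tfrac{d+\beta}{2d},\tfrac12\Big),\qquad
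\mathsf D'=\Big(\tfrac12,\tfrac{d-\beta}{2d}\Big).
\]
The point $\mathsf C$ is a vertex when $\beta<2\alpha$, and $\mathsf D,\mathsf D'$ are vertices when $\alpha<\beta$. Away from the endpoint, the estimates in the geometric case go back to Hickman and Wright \cite{HW}.

For smooth models one knows more than the Lebesgue bound at a vertex. Bak, Oberlin and Seeger \cite{BOS} proved endpoint Lorentz estimates for generalized Radon transforms in the plane. For the paraboloid, Christ \cite{Ch11} developed a general method that gives $L^{(d+1)/d}\to L^{d+1,s}$ for $s>(d+1)/d$. There the endpoint comes from an argument for the Radon transform \cite{Ch84} which uses that $d+1$ is an integer. For the moment curve, Stovall \cite{Sto} showed that an $L^{p,r}\to L^{q,s}$ bound at a vertex requires $r\le s$, $r\le q$ and $s\ge p$, and she proved the bound when these inequalities are strict. Under \eqref{frostman} and \eqref{decay} alone, Bak and Seeger \cite{BS} obtained a Lorentz improvement of the $L^2$ restriction theorem. We know of no corresponding improvement for convolution at $\mathsf C$. In the other direction, the lower bounds in \cite{LL} lose an arbitrarily small power of the scale, so they do not detect Lorentz exponents.

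\subsection{The optimal universal range}
Let $J^\sigma$ be the Fourier multiplier with symbol $(1+|\xi|^2)^{\sigma/2}$. We determine all estimates
\begin{equation}\label{main}
\|J^\sigma(\mu*f)\|_{q,s}\le C\|f\|_{p,r}
\end{equation}
that follow from \eqref{frostman} and \eqref{decay}. Here $\|\cdot\|_{p,r}$ is the norm of the Lorentz space $L^{p,r}(\R^d)$. Until Section~\ref{sec:sides} we take $1<p,q<\infty$, $1\le r,s\le\infty$ and $\sigma\in\R$ in \eqref{main}.

\begin{defn}
We call $(p,r,q,s,\sigma)$ \emph{admissible} if $p\le q$, $\sigma\le\sigma_*=\sigma_*(p,q)$, and the following three conditions hold.
\begin{enumerate}
\item[(L1)] If $p=q$ or $\sigma=\sigma_*$, then $r\le s$.
\item[(L2)] If $\sigma=\sigma_*$, and either $p=q$ or both $q=p'$ and $\beta<2\alpha$, then $r\le q$ and $s\ge p$.
\item[(L3)] If $\sigma=\sigma_*$, $\alpha<\beta$ and $2\in\{p,q\}$, then $r\le2\le s$.
\end{enumerate}
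\end{defn}

\begin{thm}\label{thm:suff}
If $(p,r,q,s,\sigma)$ is admissible, then \eqref{main} holds for every $\mu\in\Pab$.
\end{thm}

\begin{thm}\label{thm:sharp}
There is a measure $\mu_*\in\Pab$ with $\mathcal H^\gamma(\supp\mu_*)<\infty$ for which \eqref{main} holds only if $(p,r,q,s,\sigma)$ is admissible.
\end{thm}

Theorem~\ref{thm:LL} is the case $\sigma=0$, $r=p$, $s=q$; the sides of the square follow by convexity, or from Theorem~\ref{thm:sides} below. Even for $\sigma=0$ both halves of it are strengthened.

\begin{cor}
Let $(1/p,1/q)\in\mathfrak U_{\alpha,\beta}\cap(0,1)^2$. Convolution with every $\mu\in\Pab$, or equivalently with $\mu_*$, maps $L^{p,r}$ to $L^{q,s}$ exactly in the following cases.
\[
\begin{array}{l|l}
\text{position of }(1/p,1/q)&\text{condition}\\ \hline
\text{interior point}&\text{none}\\
\text{boundary point, not a vertex}&r\le s\\
\mathsf C,\text{ when }\beta<2\alpha&r\le s,\ \ r\le q,\ \ s\ge p\\
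\mathsf D\text{ or }\mathsf D',\text{ when }\alpha<\beta&r\le2\le s
\end{array}
\]
In particular, at $\mathsf C$ every $\mu\in\Pab$ maps $L^p$ to $L^{p',p}$ and $L^{p,p'}$ to $L^{p'}$.
\end{cor}

\subsubsection*{The extremal measure}
To detect Lorentz exponents we need many test functions that are extremal up to one fixed constant. A \emph{$(\delta,m,L)$-configuration} for $\mu$, where $0<\delta<1$ and $m,L\ge1$, is a pair of compact sets $E\supset[0,\delta]^d$ and $K$ with
\begin{equation}\label{config}
|E|\sim L\delta^d,\qquad |E+K|\lesssim mL\delta^d,\qquad \mu(K)\gtrsim(m\delta^\beta)^{1/2}.
\end{equation}
Theorem~\ref{thm:sharp} will be deduced from the next proposition.

\begin{prop}\label{prop:key}
There is $\mu_*\in\Pab$ with $\mathcal H^\gamma(\supp\mu_*)<\infty$ such that each of the following statements holds along some sequence of pairs $(N,\delta)$ with $N\to\infty$ and $\delta\to0$. Here $\delta_i=2^{-i}\delta$ for $1\le i\le N$, and all constants depend only on $d,\alpha,\beta$.
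\begin{enumerate}
\item[(A)] There is a $(\delta,\delta^{-\beta},\delta^{\beta-\gamma})$-configuration.
\item[(B)] If $\alpha<\beta$, there is a $(\delta,\delta^{\beta-2\alpha},1)$-configuration.
\item[(C)] If $\beta<2\alpha$, there are $(\delta_i,m_i,L_i)$-configurations with $m_iL_i^2=\delta_i^{\beta-2\alpha}$ and with $L_i\delta_i^d$ independent of $i$.
\item[(D)] If $\alpha<\beta$, there are $(\delta_i,m_i,1)$-configurations with $m_i\delta_i^d$ independent of $i$.
\item[(E)] If $\alpha<\beta$, there are numbers $m_i=4^im_0$ and compact sets $K_i$ with
\[
|K_i+[0,\delta]^d|\lesssim Nm_i\delta^d,\qquad \mu_*(K_i)\gtrsim(m_i\delta^\beta)^{1/2}.
\]
\item[(F)] There is a point $z$ with $\mu_*(B(z,C\delta_i))\gtrsim\delta_i^\alpha$ for all $i$.
\end{enumerate}
\end{prop}

\subsection{Further sharpness consequences}
The same measure settles the cases $p=1$ and $q=\infty$. Bounds $L^1\to L^{q,s}$ and $L^{q',s'}\to L^\infty$ for a convolution operator both say that its kernel lies in $L^{q,s}$, so we state the result for kernels.

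\begin{thm}\label{thm:sides}
Let $1<q\le\infty$ and $1\le s\le\infty$, with $s=\infty$ if $q=\infty$. Then $J^\sigma\mu\in L^{q,s}$ for every $\mu\in\Pab$, or equivalently for $\mu=\mu_*$, if and only if one of the following holds:
\begin{enumerate}
\item[(i)] $\sigma<\sigma_*(1,q)$;
\item[(ii)] $\sigma=\sigma_*(1,q)$, $q<\infty$, $s=\infty$, and either $q\ne2$ or $\beta\le\alpha$.
\end{enumerate}
The corresponding bounds $L^1\to L^1$ and $L^\infty\to L^\infty$ hold if and only if $\sigma\le0$.
\end{thm}

\subsubsection*{Novelty of this paper}
The critical Lebesgue--Sobolev bounds in Theorem~\ref{thm:suff} come from standard interpolation. The main new estimate is the one on the line $q=p'$. As in \cite{Ch11}, we prove it by showing that inputs with supports of very different sizes have almost disjoint images. No incidence geometry is available here. We obtain the disjointness from the positivity of $\mu$, by testing a high frequency piece of one image against the square of a low frequency piece of the other.

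The construction of $\mu_*$ is deterministic. We take from \cite{LL} the use of higher order splines and their refinement identity, and from \cite{HL,LL} the use of an arithmetic progression to create resonance. The Fourier decay comes from splitting a measure into pieces with nearly disjoint spectra, as in Kaufman's construction \cite{Kau}. To avoid the logarithm caused by the density of the primes, we use Korobov's averaging argument \cite{Kor} for the lines with directions $(1,t,\dots,t^{n-1})$ over a finite field. Digits from finite fields were recently used by Lai, Shi and Xie \cite{LSX} to build Salem measures through Weil's bound, with a logarithmic loss at each stage. Our stages lose only a constant, and the constants do not accumulate. Endpoint decay on sets of zero Hausdorff measure, where the matching Frostman condition must fail, was obtained by K\"orner \cite{Koe}.

\subsubsection*{Organization}
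Section~\ref{sec:proofs} proves Theorem~\ref{thm:suff} and derives Theorem~\ref{thm:sharp} from Proposition~\ref{prop:key}. Section~\ref{sec:basic} describes one stage of the construction, and Section~\ref{sec:measure} proves Proposition~\ref{prop:key}. Theorem~\ref{thm:sides} is proved in Section~\ref{sec:sides}.

\subsection*{Notation}
We write $\langle f,g\rangle=\int fg$, $Tf=\mu*f$ and $S=J^\sigma T$. A positive sequence is \emph{lacunary} if it is monotone and its consecutive ratios stay a fixed distance from $1$. The unit mass at $y$ is denoted by $[y]$, and $D_c\nu$ is the image of $\nu$ under $x\mapsto cx$.

\section{Sharp convolution bounds: Proofs of Theorems \ref{thm:suff} and \ref{thm:sharp}}\label{sec:proofs}

The adjoint of $S$ is conjugate to $S$ by the reflection $x\mapsto-x$. Hence, on Schwartz functions, \eqref{main} is invariant under
\[
(p,r,q,s)\mapsto(q',s',p',r').
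\]
Admissibility has the same symmetry. We refer to it as duality.

Fix a real even $\psi\in C_c^\infty(B(0,2))$ equal to $1$ on $B(0,1)$. For $j\ge0$ let $P_{\le j}$ have symbol $\psi(2^{-j}\xi)$. Put $P_0=P_{\le0}$, $P_j=P_{\le j}-P_{\le j-1}$ for $j\ge1$, $T_j=P_jT$ and $S_j=P_jS$. For each $\sigma$, the kernels of $2^{-j\sigma}J^\sigma P_j$ are bounded in $L^1$ uniformly in $j$. By \eqref{frostman},
\begin{equation}\label{low}
\|P_{\le j}\mu\|_\infty\lesssim2^{j(d-\alpha)}.
\end{equation}
Together with \eqref{decay} and Plancherel's theorem this gives
\begin{equation}\label{four}
\begin{aligned}
\|T_j\|_{1\to1}&\lesssim1,&\qquad\|T_j\|_{2\to2}&\lesssim2^{-j\beta/2},\\
\|T_j\|_{1\to\infty}&\lesssim2^{j(d-\alpha)},&\|T_j\|_{1\to2}&\lesssim2^{j(d-\beta)/2}.
\end{aligned}
\end{equation}
By the Riesz--Thorin theorem and duality,
\begin{equation}\label{single}
\|S_j\|_{p\to q}\lesssim2^{j(\sigma-\sigma_*(p,q))},\qquad1\le p\le q\le\infty.
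\end{equation}
The last bound in \eqref{four} is needed for this only when $\alpha<\beta$.

\subsection{Proof of Theorem \ref{thm:suff}}
We start with Lebesgue spaces.

\begin{lem}\label{lem:leb}
If $1<p\le q<\infty$ and $\sigma\le\sigma_*(p,q)$, then $S$ maps $L^p$ to $L^q$.
\end{lem}

\begin{proof}
For $\sigma<\sigma_*$ we sum \eqref{single}. Let $\sigma=\sigma_*$. If $p\le2\le q$, put $\widetilde P_j=\sum_{|i-j|\le1}P_i$. The Littlewood--Paley and Minkowski inequalities give
\[
\|Sf\|_q^2\lesssim\sum_j\|S_j\widetilde P_jf\|_q^2\lesssim\sum_j\|\widetilde P_jf\|_p^2\lesssim\|f\|_p^2.
\]
If $p=q<2$, then $\sigma=\beta/p'$. The operator $J^{z\beta/2}T$ is bounded on $L^2$ when $\operatorname{Re}z=1$. When $\operatorname{Re}z=0$ it maps the Hardy space $H^1$ to $L^1$, with polynomial growth in $z$, because $J^{z\beta/2}$ is then a Mikhlin multiplier and $\mu$ is finite. Analytic interpolation between $H^1$ and $L^2$ \cite{FS} gives the $L^p$ bound at $z=2/p'$. If $p<q<2$, we keep $p$ fixed and interpolate the Bessel potential spaces obtained for the pairs $(p,p)$ and $(p,2)$; see \cite[Theorem 6.4.5]{BL}. The other cases follow by duality.
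\end{proof}

\begin{prop}\label{prop:vertex}
Let $1<p<2$, $q=p'$ and $\sigma=\sigma_*(p,q)$. Then $\|Sf\|_q\lesssim\|f\|_{p,q}$.
\end{prop}

\begin{proof}
In both regimes $\sigma=\alpha-d+(2d-2\alpha+\beta)/q$. The numbers
\[
\kappa_1=d-\alpha+\sigma,\qquad\kappa_2=\beta/2-\sigma
\]
are therefore positive and satisfy $2\kappa_2=(q-2)\kappa_1$. Set $S_i=0$ for $i<0$. For $j\in\Z$ and $n\ge0$ write
\[
S_{\le j}=\sum_{i\le j}S_i,\qquad S_{>j}=S-S_{\le j},\qquad S_{j,n}=\sum_{j<i\le j+n}S_i.
\]
By \eqref{single},
\begin{equation}\label{sup}
\|S_{\le j}f\|_\infty\le C_02^{\kappa_1j}\|f\|_1.
\end{equation}
The symbols of $S_{>j}$ and $S_{j,n}$ are $O((1+|\xi|)^{-\kappa_2})$ and vanish unless $2^j\le1+|\xi|$. Thus, uniformly in $n$,
\begin{equation}\label{square}
\sum_{j\in\Z}2^{2\kappa_2j}\big(\|S_{>j}f\|_2^2+\|S_{j,n}f\|_2^2\big)\lesssim\|f\|_2^2.
\end{equation}

For $k\in\Z$, call $f$ a \emph{$k$-atom} if $\|f\|_1\le2^{k/q}$ and $\|f\|_\infty\le2^{-k/p}$. Then $\|f\|_2^2\le2^{-k(q-2)/q}$ and $\|f\|_p\le1$. In particular $\|Sf\|_q\lesssim1$ by Lemma~\ref{lem:leb}. We claim that there is $\varepsilon>0$ such that
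\begin{equation}\label{disjoint}
\big\|\min\{|Sf|,|Sg|\}\big\|_q\lesssim2^{-\varepsilon(k-l)}
\end{equation}
whenever $f$ is a $k$-atom, $g$ is an $l$-atom and $l\le k$.

Put
\[
j_0=\Big\lfloor\frac{k-l}{q\kappa_1}\Big\rfloor,\qquad
\lambda_j=4C_02^{\kappa_1j+k/q}\sim2^{\kappa_1(j+j_0)+l/q}.
\]
By \eqref{sup}, both $|S_{\le j}f|$ and $|S_{\le j+j_0}g|$ are at most $\lambda_j/4$. So, for any $n\ge0$, the set where $\min\{|Sf|,|Sg|\}>\lambda_j$ is covered by
\begin{gather*}
X_j=\{|S_{>j+n}f|>\lambda_j/4\},\qquad Y_j=\{|S_{>j+j_0+n}g|>\lambda_j/4\},\\
Z_j=\{|S_{j,n}f|>\lambda_j/2\}\cap\{|S_{j+j_0,n}g|>\lambda_j/2\}.
\end{gather*}
We have
\begin{equation}\label{levels}
\lambda_j^{q-2}\|f\|_2^2\lesssim2^{2\kappa_2j},\qquad\lambda_j^{q-2}\|g\|_2^2\lesssim2^{2\kappa_2(j+j_0)}.
\end{equation}
Chebyshev's inequality and \eqref{square} therefore give
\begin{equation}\label{XY}
\sum_j\lambda_j^q(|X_j|+|Y_j|)\lesssim2^{-2\kappa_2n}.
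\end{equation}

The set $Z_j$ is empty if $j+n<0$. Otherwise let $W=|S_{j,n}f|^2$. This function is nonnegative and integrable, and $P_{\le j+n+2}W=W$. For $i\ge0$ we can write $S_ig=2^{i\sigma}\mu*g_i$ with $\|g_i\|_1\lesssim\|g\|_1$. Since $\mu$ is positive, \eqref{low} yields
\begin{align*}
\int|S_ig|\,W&\le2^{i\sigma}\langle\mu*|g_i|,W\rangle=2^{i\sigma}\langle(P_{\le j+n+2}\mu)*|g_i|,W\rangle\\
&\lesssim2^{i\sigma}2^{(d-\alpha)(j+n)}2^{l/q}\|W\|_1.
\end{align*}
Summing over $j+j_0<i\le j+j_0+n$, we get
\[
\lambda_j^3|Z_j|\lesssim\int|S_{j+j_0,n}g|\,W\lesssim2^{Cn-(d-\alpha)j_0}\lambda_j\|S_{j,n}f\|_2^2.
\]
By \eqref{square} and \eqref{levels}, it follows that $\sum_j\lambda_j^q|Z_j|\lesssim2^{Cn-(d-\alpha)j_0}$. We combine this with \eqref{XY} and take $n=\lfloor cj_0\rfloor$ for a small $c>0$. Since $(\lambda_j)$ is a geometric progression, this proves \eqref{disjoint}.

Now let $f\in L^{p,q}$, with decreasing rearrangement $f^*$. Splitting $f$ over the sets $\{f^*(2^{k+1})<|f|\le f^*(2^k)\}$, we write $f=\sum_kc_kf_k$. Here $f_k$ is a $k$-atom and $c_k=2^{1+k/p}f^*(2^k)$, so that $\|c\|_{\ell^q}\lesssim\|f\|_{p,q}$. It suffices to treat finite sums. Put $u_k=|Sf_k|$. For $l\le k$, H\"older's inequality and \eqref{disjoint} give
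\[
\int u_lu_k^{q-1}\le\int\min\{u_l,u_k\}\max\{u_l,u_k\}^{q-1}\lesssim2^{-\varepsilon(k-l)}.
\]
Nonnegative numbers satisfy $(\sum_la_l)^q\le q\sum_la_l(\sum_{k\ge l}a_k)^{q-1}$. Using this and Minkowski's inequality in $L^{q-1}(u_l\,dx)$, we obtain
\[
\|Sf\|_q^q\le q\sum_lc_l\int u_l\Big(\sum_{k\ge l}c_ku_k\Big)^{q-1}
\lesssim\sum_lc_l\Big(\sum_{k\ge l}2^{-\frac{\varepsilon(k-l)}{q-1}}c_k\Big)^{q-1}.
\]
By the inequalities of H\"older and Young, the last sum is $O(\|c\|_{\ell^q}^q)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:suff}]
We use the real interpolation formula
\[
(L^{p_0,r_0},L^{p_1,r_1})_{\theta,r}=L^{p,r},\qquad \frac1p=\frac{1-\theta}{p_0}+\frac\theta{p_1}.
\]
It holds for every $r$ if $p_0\ne p_1$, and for $1/r=(1-\theta)/r_0+\theta/r_1$ if $p_0=p_1$ \cite[Theorem 5.3.1]{BL}.

Suppose first that $\sigma<\sigma_*$. If $p<q$, then Lemma~\ref{lem:leb} applies to all pairs near $(p,q)$. Interpolating in the two exponents separately gives $S\colon L^{p,\infty}\to L^{q,1}$. If $p=q$, interpolation along the diagonal gives $S\colon L^{p,r}\to L^{p,r}$ for all $r$.

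Now let $\sigma=\sigma_*$. If $p=q$, then $r\le p\le s$ and Lemma~\ref{lem:leb} suffices. Three cases remain, all with $p<q$.

\emph{The case $q=p'$, $\beta<2\alpha$.} By Proposition~\ref{prop:vertex} and duality, $S$ maps $L^{p,q}$ to $L^{q,q}$ and $L^{p,p}$ to $L^{q,p}$. Hence it maps $L^{p,t}$ to $L^{q,t}$ for $p\le t\le q$. We take $t=\max\{r,p\}$, which lies in this range and satisfies $r\le t\le s$.

\emph{The case $\alpha<\beta$, $2\in\{p,q\}$.} By duality we may assume $q=2$, so that $\sigma=\beta/2-d(1/p-1/2)$. By \eqref{decay} and the Lorentz form of the Hardy--Littlewood--Sobolev inequality,
\[
\|Sf\|_2\lesssim\|J^{-d(1/p-1/2)}f\|_2\lesssim\|f\|_{p,2}.
\]

\emph{All other points.} Here $\sigma_*$ is affine near $(1/p,1/q)$, and neither partial derivative vanishes. Interpolating Lemma~\ref{lem:leb} along the level line of $\sigma_*$ gives $S\colon L^{p,r}\to L^{q,r}$ for all $r$.
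\end{proof}

\subsection{Test functions}
For the rest of this section $\mu=\mu_*$ is the measure of Proposition~\ref{prop:key}, and we assume that \eqref{main} holds for Schwartz functions. Then
\begin{equation}\label{bilinear}
|\langle Su,v\rangle|\lesssim\|u\|_{p,r}\|v\|_{q',s'}.
\end{equation}
The operator $S$ need not be positive. The following lemma transfers lower bounds from $T$ to $S$.

\begin{lem}\label{lem:localize}
Let $f,g\ge0$ be bounded and compactly supported. Suppose that
\[
\langle Tf,g\rangle\gtrsim\delta^{\beta/2}H,\qquad\|f\|_2\|g\|_2\lesssim H,
\]
and that either $\|f\|_1\|g\|_1\lesssim\delta^{d-\alpha+\beta/2}H$ or $\|f\|_1\|g\|_2\lesssim\delta^{d/2}H$. Then there is a Schwartz function $u$ with
\[
\|u\|_1\lesssim\|f\|_1,\qquad\|u\|_\infty\lesssim\|f\|_\infty,\qquad\langle Su,g\rangle\gtrsim\delta^{\beta/2-\sigma}H.
\]
\end{lem}

\begin{proof}
By \eqref{four},
\[
|\langle T_jf,g\rangle|\lesssim\delta^{\beta/2}H\min\{(2^j\delta)^{-\beta/2},(2^j\delta)^c\},
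\]
where $c=d-\alpha$ or $c=(d-\beta)/2$. The numbers $\langle T_jf,g\rangle$ add up to $\langle Tf,g\rangle$. So $\langle T_jf,g\rangle\gtrsim\delta^{\beta/2}H$ for some $j$ with $2^j\delta\sim1$. Take $u=2^{j\sigma}J^{-\sigma}P_jf$.
\end{proof}

A \emph{$(V,V')$-pair of strength $\Theta$} consists of a Schwartz function $u$ and a compactly supported function $v$ with
\[
\|u\|_\infty+\|v\|_\infty\lesssim1,\quad\|u\|_1\lesssim V,\quad\|v\|_1\lesssim V',\quad\langle Su,v\rangle\gtrsim\Theta\,V^{1/p}(V')^{1/q'}.
\]
We use two bounds for Lorentz norms. The first is the standard inequality
\begin{equation}\label{convex}
\|u\|_{p,r}\lesssim\|u\|_1^{1/p}\|u\|_\infty^{1/p'}.
\end{equation}
The second says that if $\|u_i\|_\infty\lesssim1$, $\|u_i\|_1\lesssim V_i$ and $(V_i)$ is lacunary, then
\begin{equation}\label{lac}
\Big\|\sum_{i=1}^NV_i^{-1/p}u_i\Big\|_{p,r}\lesssim N^{1/r}.
\end{equation}
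Indeed, if $U$ denotes the sum, then
\[
t^{1/p-1}\int_0^tU^*\lesssim\sum_i\min\{(t/V_i)^{1/p},(V_i/t)^{1/p'}\}.
\]
The right side is bounded, and its integral against $dt/t$ is $O(N)$.

\begin{lem}\label{lem:sum}
Every pair has strength $O(1)$. Suppose moreover that, for arbitrarily large $N$, there are $(V_i,V_i')$-pairs of strength $1$, $1\le i\le N$, with uniform constants.
\begin{enumerate}
\item[(i)] If $(V_i)$ and $(V_i')$ are lacunary, then $r\le s$.
\item[(ii)] If $(V_i)$ is constant and $(V_i')$ is lacunary, then $s\ge p$.
\item[(iii)] If $(V_i)$ is lacunary and $(V_i')$ is constant, then $r\le q$.
\end{enumerate}
\end{lem}

\begin{proof}
The first assertion follows from \eqref{bilinear} and \eqref{convex}. For the others put
\[
u=\sum_iV_i^{-1/p}u_i(\cdot-z_i),\qquad v=\sum_i(V_i')^{-1/q'}v_i(\cdot-z_i),
\]
with the points $z_i$ very far apart. Since $Su_i$ is a Schwartz function, the cross terms are negligible and $\langle Su,v\rangle\gtrsim N$. If $(V_i)$ is lacunary, then $\|u\|_{p,r}\lesssim N^{1/r}$ by \eqref{lac}. If $V_i=V$ for all $i$, then $\|u\|_\infty\lesssim V^{-1/p}$, and \eqref{convex} gives $\|u\|_{p,r}\lesssim N^{1/p}$. In the same way $\|v\|_{q',s'}$ is $O(N^{1/s'})$ or $O(N^{1/q'})$. By \eqref{bilinear}, in the three cases respectively, $1/r+1/s'$, $1/p+1/s'$ and $1/r+1/q'$ must be at least $1$.
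\end{proof}

Let $(E,K)$ be one of the $(\delta,m,L)$-configurations in (A)--(D), and put $V=L\delta^d$. Then
\[
\langle T\one_E,\one_{E+K}\rangle\ge\mu(K)|E|\gtrsim\delta^{\beta/2}m^{1/2}V.
\]
Each of these configurations has $mL^2=\delta^{\beta-2\alpha}$ or $L=1$. With $H=m^{1/2}V$, these give the first and the second alternative in Lemma~\ref{lem:localize}, respectively. We therefore obtain a $(V,mV)$-pair of strength
\[
\Theta=\delta^{\beta/2-\sigma}m^{1/q-1/2}V^{1/q-1/p}.
\]
Substituting the parameters, with $\delta$ standing for the scale of the configuration, we find
\begin{equation}\label{strength}
\Theta=\begin{cases}
\delta^{\sigma_1(p,q)-\sigma}&\text{in (A)},\\
\delta^{\sigma_2(p,q)-\sigma}&\text{in (B)},\\
\delta^{\sigma_*(p,q)-\sigma}&\text{in (C) if $q=p'$, and in (D) if $q=2$}.
\end{cases}
\end{equation}

\subsection{Proof of Theorem \ref{thm:sharp}}
Let $f$ be a Schwartz function and $f_R=f(\cdot/R)$. The symbol of $S$ equals $1$ at the origin, so $(Sf_R)(R\,\cdot)\to f$ uniformly as $R\to\infty$. By \eqref{main} and Fatou's lemma,
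\[
\|f\|_{q,s}\lesssim\liminf_{R\to\infty}R^{d/p-d/q}\|f\|_{p,r}.
\]
Hence $p\le q$, and $r\le s$ if $p=q$.

By duality we may now assume $p\le q\le p'$. Use the pairs from (A) if $\sigma_*=\sigma_1$, and those from (B) otherwise. Their strength $\delta^{\sigma_*-\sigma}$ stays bounded as $\delta\to0$, so $\sigma\le\sigma_*$. Assume from now on that $\sigma=\sigma_*$. For these pairs $V$ and $mV$ are positive powers of $\delta$. Taking a lacunary sequence of scales, we get $r\le s$ from Lemma~\ref{lem:sum}(i). This proves (L1).

Suppose that $p=q$. Since $1/p+1/q'=1$, adding $n$ distant translates of a $(V,mV)$-pair from (A) gives an $(nV,nmV)$-pair of strength $1$. The choices $n=\lceil1/V\rceil$ and $n=\lceil1/(mV)\rceil$ produce $(1,\delta^{-\beta})$-pairs and $(\delta^\beta,1)$-pairs. Parts (ii) and (iii) of Lemma~\ref{lem:sum} give $s\ge p$ and $r\le q$.

Suppose that $q=p'$ and $\beta<2\alpha$. In (C) the volume $V$ does not depend on $i$, while $m_iV=\delta_i^{2d-2\alpha+\beta}/V$ is lacunary. Hence $s\ge p$. The same conclusion for the dual exponents is $r\le q$. This proves (L2).

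Finally, suppose that $\alpha<\beta$ and $2\in\{p,q\}$. Since $p\le q\le p'$, we have $q=2$ and $\sigma=(d+\beta)/2-d/p$. By (D) and Lemma~\ref{lem:sum}(iii), $r\le2$. With the sets in (E), put
\[
f=\one_{[0,\delta]^d},\qquad g=\sum_{i=1}^N(Nm_i\delta^d)^{-1/2}\one_{K_i+[0,\delta]^d},\qquad H=N^{1/2}\delta^{d/2}.
\]
By \eqref{lac}, $\|g\|_{2,t}\lesssim N^{1/t}$ for $1\le t\le\infty$. Also
\[
\langle Tf,g\rangle\ge\sum_i(Nm_i\delta^d)^{-1/2}\mu(K_i)\delta^d\gtrsim\delta^{\beta/2}H.
\]
So Lemma~\ref{lem:localize} applies, with its second alternative. By \eqref{bilinear} and \eqref{convex},
\[
\delta^{\beta/2-\sigma}N^{1/2}\delta^{d/2}\lesssim\delta^{d/p}N^{1/s'}.
\]
The powers of $\delta$ cancel, and we conclude that $s\ge2$. This proves (L3). \qed

\section{Basic construction and preliminary tools}\label{sec:basic}

\subsection{Setup}
Let $\Phi$ be the $(d+1)$-fold convolution of $\one_{[0,1]^d}$, and put $\Phi_\delta=\delta^{-d}\Phi(\cdot/\delta)$. Then $0\le\Phi\le1$, $\supp\Phi=[0,d+1]^d$ and $|\widehat\Phi(\xi)|\lesssim(1+|\xi|)^{-d-1}$. For an integer $M\ge1$, let $\pi_M$ be the $(d+1)$-fold convolution of the uniform probability measure on $\{0,\dots,M-1\}^d$. The atoms of $\pi_M$ have mass at most $M^{-d}$, and each class modulo $M\Z^d$ has mass exactly $M^{-d}$. Subdividing a cube and taking convolution powers gives the refinement identities (compare \cite[Section 3]{LL})
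\begin{equation}\label{refine}
\Phi_{M\delta}=D_\delta\pi_M*\Phi_\delta,\qquad\pi_{MM'}=D_{M'}\pi_M*\pi_{M'}.
\end{equation}

By a \emph{spline} we mean a finite convex combination of functions $\Phi_\delta(\cdot-z)$ with $\delta>0$ rational and $z\in\mathbb Q^d$. We regard splines as probability measures. By \eqref{refine}, every spline has the form
\begin{equation}\label{spline}
\rho=\sum_{y\in Y}c_y[y]*\Phi_\ell,
\end{equation}
where $\ell\in(0,1]$ is rational, $Y\subset\ell\Z^d$ is finite and $c_y>0$.

\subsection{Measures with nearly disjoint spectra}

\begin{lem}\label{lem:lines}
Let $b$ be a prime, $Q=b^d$, $n\ge2$ and $h=D_{b^{-n}}\pi_{b^n}$. There are $Q$ probability measures $h_t$ on $b^{-n}\Z^d\cap[0,d+1]^d$, each with at most $(d+1)^{dn}Q$ atoms, such that
\begin{equation}\label{spectra}
\sum_t|\widehat{h_t}(\xi)-\widehat h(\xi)|\le n-1\qquad\text{for all }\xi\in\R^d,
\end{equation}
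and
\begin{equation}\label{spread}
\sum_th_t(I)\le C_d/Q\qquad\text{for every cube $I$ of side $b^{-2}$}.
\end{equation}
\end{lem}

\begin{proof}
Identify the additive group of the field $\F$ with $Q$ elements with $\Z^d/b\Z^d$, and write $\bar a$ for the class of $a\in\Z^d$. For $t\in\F$ consider the affine line
\[
\Lambda_t=\{(x,\,tx+t^2,\,t^2x,\dots,t^{n-1}x):x\in\F\}\subset\F^n,
\]
and define
\[
h_t=Q^{n-1}\sum_{\substack{a_1,\dots,a_n\in\Z^d\\(\bar a_1,\dots,\bar a_n)\in\Lambda_t}}\pi_b(a_1)\cdots\pi_b(a_n)\Big[\sum_{i=1}^nb^{-i}a_i\Big].
\]
Each residue class has $\pi_b$-mass $1/Q$ and contains at most $(d+1)^d$ atoms of $\pi_b$. So $h_t$ is a probability measure with the stated support and number of atoms.

Fix a nontrivial additive character $\chi$ of $\F$. There is a bijection $k\mapsto k^*$ from $\F$ to $\{0,\dots,b-1\}^d$ such that $\chi(k\bar a)=e^{2\pi ik^*\cdot a/b}$. Let
\[
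\Lambda_t^\perp=\{k\in\F^n:k_1+k_2t+\dots+k_nt^{n-1}=0\}.
\]
By orthogonality, $Q^{n-1}\one_{\Lambda_t}(z)=\sum_{k\in\Lambda_t^\perp}\chi(\sum_ik_iz_i-k_2t^2)$. Hence
\[
\widehat{h_t}(\xi)=\sum_{k\in\Lambda_t^\perp}\chi(-k_2t^2)\prod_{i=1}^n\widehat{\pi_b}(b^{-i}\xi-k_i^*/b).
\]
By \eqref{refine}, the term $k=0$ is $\widehat h(\xi)$. A nonzero $k$ lies in $\Lambda_t^\perp$ for at most $n-1$ values of $t$. If $\upsilon$ is the uniform probability measure on $\{0,\dots,b-1\}^d$, then $|\widehat{\pi_b}|\le|\widehat\upsilon|^2$. Parseval's identity on $\Z^d/b\Z^d$ therefore gives, for all $\zeta\in\R^d$,
\[
\sum_{k\in\F}|\widehat{\pi_b}(\zeta-k^*/b)|\le\sum_{k\in\F}|\widehat\upsilon(\zeta-k^*/b)|^2=1.
\]
This proves \eqref{spectra}.

The map $(t,x)\mapsto(x,tx+t^2)$ is at most two-to-one. So in $\sum_th_t$ the terms with given digits $a_1,a_2$ have total weight at most $2Q\pi_b(a_1)\pi_b(a_2)$. By \eqref{refine}, the terms with a given value of $ba_1+a_2$ have total weight at most $2Q\cdot Q^{-2}$. The other digits move a point by at most $(d+1)b^{-2}$ in each coordinate, so only $O_d(1)$ values of $ba_1+a_2$ contribute to $I$. This proves \eqref{spread}.
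\end{proof}

\subsection{Blocks}
Since \eqref{spectra} is a bound in $\ell^1$, it survives independent translations of the measures $h_t$. This allows us to replace any spline by a sparse one, with an error whose constant does not depend on the spline.

\begin{lem}\label{lem:block}
Let $\eta>0$, and let $\rho$ be a spline. If $\delta>0$ is rational and small enough, and $m,L\ge1$ satisfy
\begin{equation}\label{range}
m\ge\delta^{-\eta},\qquad mL\le\delta^{-\gamma},
\end{equation}
then there are a spline $\nu$, a probability measure $\omega$ and a compact set $E\supset[0,\delta]^d$ such that
\begin{gather}
|\widehat\nu(\xi)-\widehat\rho(\xi)\widehat\omega(\xi)|\le Cm^{-1/2}|\widehat\Phi(\delta\xi)|,\label{b1}\\
\nu(B(x,R))\le C_\rho R^d+C(mL)^{-1}\min\{1,R/\delta\}^d,\label{b2}\\
L\delta^d\le|E|\le2^dL\delta^d,\qquad|E+\supp\nu+\overline{B(0,\delta)}|\le CmL\delta^d.\label{b3}
\end{gather}
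The constant $C$ depends only on $d$ and $\eta$. Moreover, $\supp\omega$ lies within $o(1)$ of the origin and $\supp\nu$ lies within $o(1)$ of $\supp\rho$, as $\delta\to0$.
\end{lem}

We call $\nu$ a \emph{$(\delta,m,L)$-block} over $\rho$.

\begin{proof}
Write $\rho$ as in \eqref{spline}. Choose a prime $b$ between $m^{1/(2d)}$ and $2m^{1/(2d)}$, and let $n=\lceil2d/\eta\rceil+1$. Then $Q=b^d\sim m^{1/2}$ and $b^{-n}\le\delta$. For small $\delta$ we have $Q\ge2\#Y$. Splitting each $c_y$ into $\lceil Qc_y/2\rceil$ equal parts, we can write
\[
\sum_{y\in Y}c_y[y]=\sum_{t\in\F}c_t'[y_t],\qquad y_t\in Y,\quad0\le c_t'\le2/Q.
\]
With $h_t$ from Lemma~\ref{lem:lines}, set
\[
\nu^\circ=\sum_tc_t'[y_t]*D_\ell h_t.
\]
This measure has $O(m)$ atoms, all in $\supp\rho$. A cube $I$ of side $\ell b^{-2}$ meets $y+[0,(d+1)\ell]^d$ for only $O(1)$ points $y\in\ell\Z^d$. So \eqref{spread} gives $\nu^\circ(I)\lesssim Q^{-2}\sim1/m$.

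Let $M=\lceil L^{1/d}\rceil$ and $\tau=\ell b^{-2}/M$, and let $\lambda$ be the uniform probability measure on $\Gamma=\tau\{0,\dots,M-1\}^d$. Then $\tau^d\sim\ell^d/(mL)$. Since $\gamma<d$, \eqref{range} shows that $\tau\ge\delta$ for small $\delta$. For every cube $I$ of side $\tau$,
\begin{equation}\label{cube}
\nu^\circ*\lambda(I)\lesssim L^{-1}\nu^\circ(I-\Gamma)\lesssim(mL)^{-1}.
\end{equation}
Choose a rational $\epsilon>0$ such that $M_1=\ell b^{-n}/\epsilon$ and $M_2=\delta/\epsilon$ are integers. Define
\[
\nu=\nu^\circ*\lambda*D_\epsilon\pi_{M_1}*\Phi_\delta,\qquad\omega=\lambda*D_\epsilon\pi_{M_2},\qquad E=\Gamma+[0,\delta]^d.
\]
Then $\nu$ is a spline. The measure $\lambda$ is supported within $O(b^{-2})$ of the origin, and $D_\epsilon\pi_{M_1}$, $D_\epsilon\pi_{M_2}$, $\Phi_\delta$ are supported within $O(\delta)$ of it. This gives the assertions about supports.

By \eqref{refine},
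\[
D_\ell h*D_\epsilon\pi_{M_1}*\Phi_\delta=D_\ell h*\Phi_{\ell b^{-n}}*D_\epsilon\pi_{M_2}=\Phi_\ell*D_\epsilon\pi_{M_2}.
\]
So replacing every $h_t$ by $h$ turns $\nu$ into $\rho*\omega$. Now \eqref{b1} follows from \eqref{spectra} and $c_t'\le2/Q$.

By \eqref{cube},
\[
\nu(B(x,R))\lesssim(mL)^{-1}(1+R/\tau)^d\lesssim(mL)^{-1}+(R/\ell)^d.
\]
Since $\delta\le\tau$, \eqref{cube} also shows that the density of $\nu$ is $O((mL)^{-1}\delta^{-d})$. These two bounds give \eqref{b2}.

Finally, $|E|=M^d\delta^d$, and the sumset in \eqref{b3} lies within $O(\delta)$ of the set $\supp\nu^\circ+\Gamma+\Gamma$, which has $O(mL)$ points.
\end{proof}

\section{The extremal measure: Proof of Proposition \ref{prop:key}}\label{sec:measure}

\subsection{Parameters}
If $\beta<2\alpha$, fix $\theta_1$ with
\[
\max\{0,\alpha-\beta\}<\theta_1<\alpha-\beta/2.
\]
If $\alpha<\beta$, fix $\theta_2$ with
\[
2\alpha-\beta<\theta_2<\beta.
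\]
Let $\eta>0$ be smaller than $\beta$, and smaller than $2\alpha-\beta-2\theta_1$ and $\theta_2$ whenever these are defined.

\subsection{One step}
Let $\rho$ be a spline and $N$ a positive integer. Let $\delta$ be rational and small in terms of $\rho$ and $N$, and put $\delta_i=2^{-i}\delta$ for $1\le i\le N$. A \emph{step} replaces $\rho$ by a spline
\[
\rho'=\Big(1-\sum_iw_i\Big)\rho+\sum_iw_i\nu_i.
\]
There are six types of step.

In types A--D, each $\nu_i$ is a block over $\rho$, and a $(t,m,L)$-block is given the weight $w=(mt^\beta)^{1/2}$. The parameters are as follows.
\[
\begin{array}{c|c|c|c|c}
\text{type}&\text{used when}&\text{scales }t&m&L\\ \hline
\mathrm A&\text{always}&\delta&\delta^{-\beta}&\delta^{\beta-\gamma}\\
\mathrm B&\beta/2<\alpha<\beta&\delta&\delta^{\beta-2\alpha}&1\\
\mathrm C&\beta<2\alpha&\delta_1,\dots,\delta_N&\delta_i^{\beta-2\alpha}L_i^{-2}&L_i=2^{id}\delta^{-\theta_1}\\
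\mathrm D&\alpha<\beta&\delta_1,\dots,\delta_N&2^{id}\delta^{-\theta_2}&1
\end{array}
\]
In type A we have $w=1$. In types B, C and D the weights are comparable to $\delta^{\beta-\alpha}$, $\delta^{\beta-\alpha+\theta_1}$ and $\delta^{(\beta-\theta_2)/2}$, with constants depending on $N$. So they tend to $0$ with $\delta$. The quotient $w/(mL)$ equals $t^\gamma$ in type A and $t^\alpha$ in types B and C. In type D it is comparable to $\delta^{(\beta+\theta_2)/2}=o(t^\alpha)$. Thus, for small $\delta$, every block satisfies \eqref{range} at its scale $t$, and
\begin{equation}\label{weights}
wm^{-1/2}=t^{\beta/2},\qquad w/(mL)\le t^\alpha.
\end{equation}

Type E is used when $\alpha<\beta$, with $N=b^d$ for a prime $b$. Let $h_1,\dots,h_N$ and $h$ be given by Lemma~\ref{lem:lines} with this $b$ and $n=\lceil2d/\beta\rceil$, and put $\delta_0=b^n\delta$. Let $m_i=4^i\delta^{-\theta_2}$, and let $\nu_i'$ be a $(\delta,m_i,1)$-block over $\rho$. We set
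\[
\nu_i=\nu_i'*D_{\delta_0}h_i,\qquad w_i=(m_i\delta^\beta)^{1/2}.
\]
The scales of this step are $\delta$ and $\delta_0$. By \eqref{spectra} and \eqref{refine}, and since $N\delta^{\beta/2}\le\delta_0^{\beta/2}$,
\begin{equation}\label{E1}
\delta^{\beta/2}|\widehat\Phi(\delta\xi)|\sum_i|\widehat{h_i}(\delta_0\xi)|
\le\delta_0^{\beta/2}|\widehat\Phi(\delta_0\xi)|+n\delta^{\beta/2}|\widehat\Phi(\delta\xi)|.
\end{equation}
Each $h_i$ has $O(N)$ atoms. So \eqref{b3} and the choice of $\theta_2$ give
\begin{equation}\label{E2}
|[0,\delta]^d+\supp\nu_i+\overline{B(0,\delta)}|\lesssim Nm_i\delta^d,\qquad\sum_iw_i/m_i\le\delta^\alpha.
\end{equation}

Type F is always used. We pick a rational point $z\in\supp\rho$ and set $\nu_i=\Phi_{\delta_i}(\cdot-z)$ and $w_i=\delta_i^\alpha\le\delta_i^{\beta/2}$. The scales are $\delta_1,\dots,\delta_N$.

Let $\mathcal D$ be the set of scales of a step. It is lacunary, with ratio at least $2$. By \eqref{b1}, \eqref{b2} and \eqref{weights}--\eqref{E2}, or directly in type F, every step satisfies
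\begin{gather}
|\widehat{\rho'}(\xi)|\le|\widehat\rho(\xi)|+C\sum_{t\in\mathcal D}t^{\beta/2}|\widehat\Phi(t\xi)|,\label{s1}\\
\rho'(B(x,R))\le C_\rho R^d+C\sum_{t\in\mathcal D}t^\alpha\min\{1,R/t\}^d\le C_\rho R^d+C_1R^\alpha.\label{s2}
\end{gather}
Here $C$ and $C_1$ depend only on $d,\alpha,\beta$. As $\delta\to0$ with $\rho$ and $N$ fixed, $\supp\rho'$ lies within $o(1)$ of $\supp\rho$, and $\rho'\to\rho$ weakly. In type A the convergence follows from \eqref{b1}, and in the other types from $\sum_iw_i\to0$.

To each $\nu_i$ we attach the weight $w_i$ and the open set
\[
U=\supp\nu_i+B(0,t),
\]
where $t=\delta$ in types A, B, E and $t=\delta_i$ in types C, D, F. Note that $\rho'(U)\ge w_i$. In type A we also have $\supp\rho'\subset U$.

\subsection{Iteration}
Fix a sequence of steps in which every applicable type occurs with arbitrarily large $N$. Start with $\rho_0=\Phi$, and let $\rho_{k+1}$ be the result of applying the $k$th step to $\rho_k$. Put
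\[
F_k=\sup_{x,R}R^{-\alpha}\rho_k(B(x,R)).
\]
At the $k$th step we take $\delta$ so small that the following hold.
\begin{enumerate}
\item The new scales are less than $1/2$ and less than half of all earlier scales.
\item $F_{k+1}\le\max\{C_1+1,F_k+2^{-k}\}$.
\item $\rho_{k+1}(U)>w/2$ for each set $U$ of weight $w$ attached so far.
\item $\supp\rho_{k+1}$ lies in $(-1,d+2)^d$ and in each $U$ attached so far in a step of type A.
\end{enumerate}
Conditions (3) and (4) persist from one step to the next for small $\delta$, because they involve finitely many open sets. To arrange (2), choose $R_k>0$ with $C_{\rho_k}R_k^{d-\alpha}\le1$. Balls of radius at most $R_k$ are handled by \eqref{s2}. Since $\rho_k$ has a bounded, compactly supported density, weak convergence to $\rho_k$ is uniform over all balls. Hence for small $\delta$ we have $\rho_{k+1}(B)\le\rho_k(B)+2^{-k}R_k^\alpha$ for every ball $B$, which handles the larger radii.

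\subsection{Completion of the proof}
Let $\mu_*$ be a weak limit point of $(\rho_k)$. By (4) it is a compactly supported probability measure, and by (2) it satisfies \eqref{frostman}. By (1), the scales $t$ of all steps together form a lacunary sequence. So \eqref{s1} gives
\[
|\widehat{\mu_*}(\xi)|\le|\widehat\Phi(\xi)|+C\sum_tt^{\beta/2}(1+t|\xi|)^{-d-1}\lesssim|\xi|^{-\beta/2}.
\]
Thus $\mu_*\in\Pab$.

For a step of type A, $\supp\mu_*\subset\overline U$ by (4). Since $mL=\delta^{-\gamma}$, \eqref{b3} shows that $\overline U$ is covered by $O(\delta^{-\gamma})$ balls of radius $\delta$. Hence $\mathcal H^\gamma(\supp\mu_*)<\infty$.

By (3), $\mu_*(\overline U)\ge w/2$ for every attached set $U$. Take $K=\overline U$. By \eqref{b3}, the blocks of types A--D give configurations in the sense of \eqref{config}, with the parameters required in (A)--(D). Steps of type E give (E) by \eqref{E2}, and steps of type F give (F). It remains to check (B) when $\beta=2\alpha$. In that case (F) shows that $[0,\delta_1]^d$ and $\overline{B(z,C\delta_1)}$ form a $(\delta_1,1,1)$-configuration, as required. \qed

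\section{Further applications: Proof of Theorem \ref{thm:sides}}\label{sec:sides}

\subsection{Sufficiency}
By \eqref{single}, $\|J^\sigma P_j\mu\|_t\lesssim2^{j(\sigma-\sigma_*(1,t))}$ for $1\le t\le\infty$. In case (i) we sum this bound for all $t$ near $q$. In case (ii), $\sigma_*(1,t)$ is an affine increasing function of $1/t$ near $1/q$, and we use Bourgain's summation argument \cite{Bou}. Take $1/t_\pm=1/q\pm\varepsilon$, and split the series $\sum_jJ^\sigma P_j\mu$ at any $j_0\in\Z$. The two parts are $O(2^{cj_0})$ in $L^{t_-}$ and $O(2^{-cj_0})$ in $L^{t_+}$, for some $c>0$. Hence $J^\sigma\mu$ belongs to $(L^{t_-},L^{t_+})_{1/2,\infty}=L^{q,\infty}$.

\subsection{Necessity}
Suppose that $J^\sigma\mu_*\in L^{q,s}$ and $\sigma\ge\sigma_*=\sigma_*(1,q)$. We show that (ii) holds. Since $-d<\sigma_*<0$ and lowering $\sigma$ preserves the hypothesis, it is enough to consider $-d<\sigma<0$. The kernel $G$ of $J^\sigma$ is then positive, and $G(x)\gtrsim|x|^{-d-\sigma}$ on bounded sets.

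Take a configuration from (A) if $\sigma_*=\sigma_1$, and from (B) otherwise. Put $\Omega=K+[0,\delta]^d$ and $V=L\delta^d$. Then $|\Omega|\lesssim mV$, and the computation in \eqref{strength} with $p=1$ gives
\[
\int_\Omega J^\sigma\mu_*\gtrsim\delta^{-\sigma}\mu_*(K)\gtrsim\delta^{\sigma_*-\sigma}(mV)^{1/q'}.
\]
Letting $\delta\to0$, we see that $\sigma=\sigma_*$. If $q<\infty$, we take $N$ lacunary scales and test against $\sum_i(m_iV_i)^{-1/q'}\one_{\Omega_i}$. By \eqref{lac} this gives $N\lesssim N^{1/s'}$, so $s=\infty$.

To exclude the two remaining cases we use $G\gtrsim\sum_i\delta_i^{-d-\sigma}\one_{[0,\delta_i]^d}$ and the analogous bound with balls. If $q=2$ and $\alpha<\beta$, then $\sigma=(\beta-d)/2$. With the configurations in (D), put $V'=m_i\delta_i^d$ and $\Omega=\bigcup_i(K_i+[0,\delta_i]^d)$. Then $|\Omega|\lesssim NV'$, while
\[
\int_\Omega J^\sigma\mu_*\gtrsim\sum_i\delta_i^{-\sigma}\mu_*(K_i)\gtrsim N(V')^{1/2}.
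\]
So $\|J^\sigma\mu_*\|_{2,\infty}\gtrsim N^{1/2}$ for arbitrarily large $N$, which is impossible. If $q=\infty$, then $\sigma=\alpha-d$, and (F) gives $J^\sigma\mu_*\gtrsim N$ on $B(z,\delta_N)$. This is impossible as well.

Finally, the bounds on $L^1$ and on $L^\infty$ hold exactly when $J^\sigma\mu$ is a finite measure. This is true for $\sigma\le0$. For $\sigma>0$ it would make $\mu_*=J^{-\sigma}(J^\sigma\mu_*)$ absolutely continuous, whereas $\supp\mu_*$ has Lebesgue measure zero. \qed

\end{document}
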